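\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\mas}{\operatorname{Mas}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\HH}{\mathcal{H}}

\title{Renormalized Oscillation Theory for Linear Hamiltonian Systems
on $[0,1]$ via Spliced Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Howard and Sukhtayev
that count the eigenvalues of a regular linear Hamiltonian system by a Maslov
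index and by the nullities of a matrix Wronskian. The original hypotheses are
retained, including nonlinear dependence on the spectral parameter and general
self-adjoint boundary conditions. We regard each kernel vector of the Wronskian
as a solution of a boundary value problem with a spliced coefficient. One
application of Lagrange's identity then supplies all of the monotonicity that
is needed, and the three counts become the cardinality of one set of integers.
\end{abstract}

\section{Introduction}\label{introduction}

Let $I \subset \R$ be an interval and $n$ a positive integer. Our subject is
the linear Hamiltonian system
\begin{equation}\label{system}
J y' = \BB(x;\lambda) y, \quad x \in (0,1), \quad y(x) \in \C^{2n}; \qquad
J = \begin{pmatrix} 0 & -I_n \\ I_n & 0 \end{pmatrix},
\end{equation}
with spectral parameter $\lambda \in I$. Solutions are understood to be
absolutely continuous on $[0,1]$. The hypotheses and their labels are those of
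Howard and Sukhtayev \cite{HS}.

\medskip\noindent
{\bf (A)} For each $\lambda \in I$, $\BB(\cdot;\lambda)$ is measurable and
a.e.\ self-adjoint, and for a.e.\ $x$, $\BB(x;\cdot)$ is differentiable on $I$.
There are $b_0, b_1 \in L^1(0,1)$ such that, for each $\lambda \in I$,
$\|\BB(x;\lambda)\| \le b_0(x)$ and $\|\BB_\lambda(x;\lambda)\| \le b_1(x)$ a.e.

\medskip\noindent
The boundary conditions take one of two forms.

\medskip\noindent
{\bf (BC1)} $\alpha y(0) = 0$ and $\beta y(1) = 0$, where
$\alpha, \beta \in \C^{n \times 2n}$ have rank $n$ and
$\alpha J \alpha^* = \beta J \beta^* = 0$.

\medskip\noindent
{\bf (BC2)} $\Theta \binom{y(0)}{y(1)} = 0$, where
$\Theta \in \C^{2n \times 4n}$ has rank $2n$ and
$\Theta \mathcal{J}_{4n} \Theta^* = 0$, with
$\mathcal{J}_{4n} = \operatorname{diag}(-J, J)$.

\medskip\noindent
Let $\mathbb{E}(\lambda)$ be the space of solutions of (\ref{system}) that
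satisfy the chosen boundary conditions. We fix $\lambda_1 < \lambda_2$ in $I$
throughout, and the quantity to be computed is
\[
\mathcal{N}([\lambda_1,\lambda_2))
:= \sum_{\lambda \in [\lambda_1,\lambda_2)} \dim \mathbb{E}(\lambda).
\]

\begin{definition}
An $n$-dimensional subspace $\ell \subset \C^{2n}$ is {\it Lagrangian} if
$(Jy,z) = 0$ whenever $y,z \in \ell$. A {\it frame} for $\ell$ is a
$2n \times n$ matrix with range $\ell$.
\end{definition}

For example, $\ker\alpha$ and $\ker\beta$ are Lagrangian, with frames
$J\alpha^*$ and $J\beta^*$. Let $\X_1(x;\lambda)$ and $\X_2(x;\lambda)$ be the
matrix solutions of (\ref{system}) determined by
\[
\X_1(0;\lambda) = J\alpha^*, \qquad \X_2(1;\lambda) = J\beta^*.
\]
Their ranges $\ell_1(x;\lambda)$ and $\ell_2(x;\lambda)$ are Lagrangian, by
(\ref{lagrange}) below. Two positivity conditions enter.

\medskip\noindent
{\bf (B1)} The matrix
$\int_0^1 \X_1(x;\lambda)^* \BB_\lambda(x;\lambda) \X_1(x;\lambda)\,dx$
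is positive definite for every $\lambda \in I$.

\medskip\noindent
{\bf (B2)} $\BB(x;\lambda_2) \ge \BB(x;\lambda_1)$ a.e., and the set of $x$ with
$\ell_1(x;\lambda_1) \cap \ell_2(x;\lambda_2) \ne \{0\}$ contains no interval
of positive length.

\medskip
We will prove the following result, which is Theorem 1.1 of \cite{HS}. The
Maslov index $\mas$ is defined in Section \ref{maslov}.

\begin{theorem}\label{thm1}
Assume {\bf (A)} and {\bf (B1)}. Then, for the boundary conditions {\bf (BC1)},
\begin{equation}\label{claim1}
\mathcal{N}([\lambda_1,\lambda_2))
= \mas(\ell_1(\cdot;\lambda_1), \ell_2(\cdot;\lambda_2); [0,1]).
\end{equation}
If {\bf (B2)} also holds, then
\begin{equation}\label{claim2}
\mathcal{N}([\lambda_1,\lambda_2))
= \sum_{x \in (0,1]} \dim\ker\big(\X_1(x;\lambda_1)^* J \X_2(x;\lambda_2)\big).
\end{equation}
\end{theorem}

\begin{remark}\label{history}
Counting eigenvalues by zeros of a Wronskian originates with Gesztesy, Simon,
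and Teschl \cite{GST}, who treated scalar Sturm--Liouville equations. Gesztesy
and Zinchenko \cite{GZ} used operator theory to reach Hamiltonian systems that
are linear in $\lambda$, including singular ones. Elyseeva \cite{E} obtained
relative and renormalized oscillation theorems for nonlinear dependence on
$\lambda$ and Dirichlet conditions, using the comparative index and assuming
no controllability. The method of \cite{HS} has been extended to singular
endpoints in \cite{HS2, HS3}. We consider only the regular case.
\end{remark}

The proof in \cite{HS} uses two Maslov boxes and treats monotonicity in $x$
separately from monotonicity in $\lambda$. It involves derivatives of the
frames, a symplectic change of variables, a Cayley transform, and perturbation
theory for groups of eigenvalues. Our starting point is instead the
{\it spliced coefficient}
\begin{equation}\label{splice}
B^s(x) := \begin{cases}
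\BB(x;\lambda_1), & x < s, \\
\BB(x;\lambda_2), & x > s,
\end{cases}
\qquad s \in [0,1].
\end{equation}
The nullity of the Wronskian at $s$ is the dimension of the solution space of
$Jy' = B^s y$ under {\bf (BC1)}. Both sides of (\ref{claim2}) therefore count
degenerate problems along a path of coefficients joining
$\BB(\cdot;\lambda_1)$ and $\BB(\cdot;\lambda_2)$. We define angles on the
whole space of coefficients, so that the two paths can be compared at their
common endpoints, and one monotonicity lemma serves for both. None of the
tools just listed is needed, and we never differentiate a solution with respect
to a parameter. The only topological input is that a continuous map from a
convex set to the circle has a continuous argument.

\begin{remark}\label{credit}
The ingredients have a long history. Our angles are the matrix Pr\"ufer, or
Lidskii, angles. Their continuous ordering and their monotonicity in a parameter
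go back to Lidskii \cite{L}, Bott \cite{Bott}, and Atkinson
\cite[Chapter 10 and Appendix V]{A}; see \cite{SBU, SS} for recent accounts.
Lemmas \ref{angles} and \ref{matching} are close to results in \cite{ESS},
where the Maslov index is expressed through these angles. Formula
(\ref{derivative}) is a form of the Hellmann--Feynman formula. Solutions glued
at a zero of the Wronskian appear as trial functions in \cite{GST}, linear
interpolation of coefficients is used in \cite{KT}, and an index that depends
monotonically on the coefficient is familiar from Maslov-type index theory
\cite{Long}. The contribution here is to use the splice (\ref{splice}) to reduce
the whole theorem to these elementary facts, each of which we prove under
{\bf (A)} alone.
\end{remark}

To state the result for {\bf (BC2)}, let $J_{4n}$ be the $4n \times 4n$ version
of $J$, and let $\mathcal{M}$ be the unitary matrix
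$(z_1,z_2,z_3,z_4) \mapsto (z_1,z_3,-z_2,z_4)$, $z_i \in \C^n$. It satisfies
$\mathcal{M}^* J_{4n} \mathcal{M} = \mathcal{J}_{4n}$. Let $\Phi(x;\lambda)$ be
the fundamental matrix of (\ref{system}) with $\Phi(0;\lambda) = I_{2n}$, and set
\[
\mathcal{B}(x;\lambda) := \mathcal{M}
\begin{pmatrix} 0 & 0 \\ 0 & \BB(x;\lambda) \end{pmatrix} \mathcal{M}^*,
\qquad
\X_3(x;\lambda) := \mathcal{M} \begin{pmatrix} I_{2n} \\ \Phi(x;\lambda) \end{pmatrix}.
\]
Let $\X_4$ solve $J_{4n}\X_4' = \mathcal{B}(x;\lambda)\X_4$ with
$\X_4(1;\lambda) = \mathcal{M}\mathcal{J}_{4n}\Theta^*$, and let $\ell_3$,
$\ell_4$ be the ranges of $\X_3$, $\X_4$. Condition {\bf (B1)$'$} is {\bf (B1)}
with $\Phi$ in place of $\X_1$, and {\bf (B2)$'$} is {\bf (B2)} with
$\ell_3,\ell_4$ in place of $\ell_1,\ell_2$. The next statement is Theorem 1.2
of \cite{HS}.

\begin{theorem}\label{thm2}
Assume {\bf (A)} and {\bf (B1)$'$}. Then, for the boundary conditions {\bf (BC2)},
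\[
\mathcal{N}([\lambda_1,\lambda_2))
= \mas(\ell_3(\cdot;\lambda_1), \ell_4(\cdot;\lambda_2); [0,1]).
\]
If {\bf (B2)$'$} also holds, then
\[
\mathcal{N}([\lambda_1,\lambda_2))
= \sum_{x \in (0,1]} \dim\ker\big(\X_3(x;\lambda_1)^* J_{4n} \X_4(x;\lambda_2)\big).
\]
\end{theorem}

Section \ref{maslov} expresses the Maslov index in terms of angles, and Section
\ref{rotation} determines how the angles move with the coefficient. The
theorems are proved in Section \ref{proofs}. Section \ref{applications}, on
which the proofs do not depend, applies the same argument to the second half of
{\bf (B2)}.

\section{Angles and the Maslov Index}\label{maslov}

Let $\binom{X}{Y}$ be a frame for a Lagrangian subspace $\ell$. Since
$X^*Y = Y^*X$, we have $(X \pm iY)^*(X \pm iY) = X^*X + Y^*Y > 0$. Hence
$U := (X+iY)(X-iY)^{-1}$ is unitary, and
\[
\ell = \{(u,v) \in \C^n \times \C^n : u + iv = U(u - iv)\}.
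\]
For a pair $\ell_1,\ell_2$ with unitaries $U_1,U_2$, put $V := U_1U_2^{-1}$.
The following definition, which derives from \cite{BF, P}, is the one used in
\cite{HS}, where it is written in terms of $\tilde{W} = -V$.

\begin{definition}\label{maslov-def}
Given continuous paths $\ell_1(t),\ell_2(t)$, $t \in [a,b]$, choose
$a = t_0 < \dots < t_N = b$ and $\epsilon_r \in (0,\pi)$ such that
$e^{\pm i\epsilon_r}$ are not eigenvalues of $V(t)$ for $t \in [t_{r-1},t_r]$.
Let $k(t,\epsilon)$ be the number of eigenvalues of $V(t)$, with multiplicity,
on the arc $\{e^{i\varphi} : 0 \le \varphi < \epsilon\}$. Then
\[
\mas(\ell_1,\ell_2;[a,b])
:= \sum_{r=1}^N \big(k(t_r,\epsilon_r) - k(t_{r-1},\epsilon_r)\big).
\]
\end{definition}

The unitary matrix $e^{\theta J} = (\cos\theta) I_{2n} + (\sin\theta) J$,
$\theta \in \R$, multiplies $u \pm iv$ by $e^{\pm i\theta}$. It therefore turns
$U_2$ into $e^{2i\theta}U_2$, so that
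\[
\dim(\ell_1 \cap e^{\theta J}\ell_2) = \dim\ker(V - e^{2i\theta}I_n).
\]
We call $\theta$ an {\it angle} of the pair if this dimension is positive, and
we take the dimension as its multiplicity. The angles repeat with period $\pi$,
and there are $n$ of them in $[0,\pi)$.

\begin{lemma}\label{angles}
Let $\ell_1(p),\ell_2(p)$ have frames that are continuous in $p \in P$, where
$P$ is a convex subset of a normed space. There are continuous functions
$\theta_j : P \to \R$, $j \in \mathbb{Z}$, such that $(\theta_j(p))_j$ lists
the angles of the pair, with multiplicity, in non-decreasing order. If
\[
m(p) := \min\{j : \theta_j(p) \ge 0\},
\]
then for every continuous $\gamma : [a,b] \to P$,
\begin{equation}\label{maslov-formula}
\mas(\ell_1\circ\gamma, \ell_2\circ\gamma; [a,b]) = m(\gamma(a)) - m(\gamma(b)).
\end{equation}
\end{lemma}

\begin{proof}
As $P$ is convex, $\det V = e^{2i\omega}$ for a continuous
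$\omega : P \to \R$. At each $p$, the non-decreasing list of angles is unique
up to a shift of the index, and it satisfies $\theta_{j+n} = \theta_j + \pi$.
The sum $\theta_1 + \dots + \theta_n$ equals $\omega(p)$ modulo $\pi$, and
shifting the index by one changes it by $\pi$. Thus exactly one $n$-tuple
satisfies
\[
\theta_1 \le \dots \le \theta_n \le \theta_1 + \pi, \quad
\sum_{j=1}^n \theta_j = \omega(p), \quad
\det(zI_n - V(p)) \equiv \prod_{j=1}^n (z - e^{2i\theta_j}).
\]
These conditions are preserved under limits, and they give
$|\theta_j - \omega(p)/n| \le \pi$. The tuple is therefore a locally bounded
function of $p$ with closed graph, so it is continuous.

On the interval $[t_{r-1},t_r]$ of Definition \ref{maslov-def}, no
$\theta_j(\gamma(t))$ takes the value $\epsilon_r/2$. Hence
$q_r := \min\{j : \theta_j(\gamma(t)) > \epsilon_r/2\}$ is constant there, and
$k(t,\epsilon_r) = q_r - m(\gamma(t))$. The sum in the definition now
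telescopes to (\ref{maslov-formula}).
\end{proof}

\section{Monotonicity of the Angles}\label{rotation}

Let $\HH$ be the real Banach space of self-adjoint $2n \times 2n$ matrix
functions in $L^1(0,1)$. By Gronwall's inequality, a solution of $Jy' = By$
depends continuously, in the uniform norm, on $B \in \HH$ and on its value at
either endpoint. If $Jy' = By$ and $J\tilde{y}' = \tilde{B}\tilde{y}$, the
product rule gives Lagrange's identity
\begin{equation}\label{lagrange}
(J\tilde{y}, y)' = ((\tilde{B} - B)\tilde{y}, y).
\end{equation}

For $B \in \HH$, let $\ell_\alpha(x;B)$ consist of the values at $x$ of the
solutions of $Jy' = By$ with $\alpha y(0) = 0$. Define $\ell_\beta(x;B)$ in the
same way from the condition $\beta y(1) = 0$. These subspaces are Lagrangian,
by (\ref{lagrange}) with $\tilde{B} = B$, and they have frames that are
continuous in $(x,B)$. Applying Lemma \ref{angles} to the pair
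$(\ell_\alpha,\ell_\beta)$ on $P = [0,1] \times \HH$, we obtain continuous
angles $\theta_j(x;B)$ and integers $m(x;B)$.

Let $\nu(B)$ be the dimension of the solution space of $Jy' = By$ under
{\bf (BC1)}. Evaluation at any $x \in [0,1]$ shows that
\begin{equation}\label{nullity}
\nu(B) = \dim(\ell_\alpha(x;B) \cap \ell_\beta(x;B))
= \#\{j : \theta_j(x;B) = 0\}.
\end{equation}

\begin{lemma}\label{matching}
The integer $m(x;B)$ does not depend on $x$.
\end{lemma}

\begin{proof}
Fix $x_0$, and write $m = m(x_0;B)$ and $\nu = \nu(B)$. The inequalities
$\theta_{m-1} < 0 < \theta_{m+\nu}$ hold at $x_0$, and hence at every nearby
$x$. By (\ref{nullity}), $\nu$ angles vanish at such an $x$, and they can only
be $\theta_m,\dots,\theta_{m+\nu-1}$. So $m(\cdot;B)$ is locally constant.
\end{proof}

From now on we write $m(B) := m(1;B)$ and $\theta_j(B) := \theta_j(1;B)$.

\begin{lemma}\label{monotone}
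Let $t \mapsto B_t$ be a differentiable map from $[a,b]$ to $\HH$, with
derivative $\dot{B}_t$. Suppose that $\int_0^1 (\dot{B}_t y, y)\,dx \ge 0$ for
every $t$ and every non-trivial solution of $Jy' = B_t y$ with
$\alpha y(0) = 0$. Then each $\theta_j(B_t)$ is non-increasing in $t$, and it is
strictly decreasing if these integrals are all positive. In particular,
\begin{equation}\label{comparison}
B \le \tilde{B} \text{ a.e.} \quad\Longrightarrow\quad
\theta_j(B) \ge \theta_j(\tilde{B}).
\end{equation}
\end{lemma}

\begin{proof}
Put $f(t) = \theta_j(B_t)$, fix $t \in [a,b)$, and let $t_k \downarrow t$.
Since $f(t_k)$ is an angle at $x = 1$, there are a unit vector
$w_k \in \ker\beta$ and a solution $y_k$ of $Jy_k' = B_{t_k}y_k$ with
\[
\alpha y_k(0) = 0, \qquad y_k(1) = e^{f(t_k)J}w_k.
\]
Pass to a subsequence with $w_k \to w$. Then $y_k$ converges uniformly to a
non-trivial solution $y$ of $Jy' = B_t y$ with $\alpha y(0) = 0$ and
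$y(1) = e^{f(t)J}w$.

We integrate (\ref{lagrange}) for $y_k$ and $y$. Both $(Jy_k(0),y(0))$ and
$(Jw_k,w)$ vanish, because $\ker\alpha$ and $\ker\beta$ are Lagrangian. With
$\delta_k = f(t_k) - f(t)$, what remains is
\[
\int_0^1 ((B_{t_k} - B_t)y_k, y)\,dx
= (Je^{\delta_k J}w_k, w) = -(\sin\delta_k)\,(w_k,w).
\]
Divide by $t_k - t$. As $\delta_k \to 0$ and $(w_k,w) \to 1$, we find
\begin{equation}\label{derivative}
\lim_{k\to\infty} \frac{f(t_k) - f(t)}{t_k - t}
= -\int_0^1 (\dot{B}_t y, y)\,dx \le 0.
\end{equation}

Suppose that $f(c) < f(d)$ for some $c < d$. For small $\epsilon > 0$, the
continuous function $f(t) - \epsilon t$ attains its minimum over $[c,d]$ at some
$t < d$. The limit in (\ref{derivative}) is at least $\epsilon$ at that point,
a contradiction. So $f$ is non-increasing. If the integrals are positive, then
(\ref{derivative}) also prevents $f$ from being constant on an interval.
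Finally, (\ref{comparison}) is the case $B_t = B + t(\tilde{B} - B)$.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{proofs}

\subsection{Proof of Theorem \ref{thm1}}

The spliced coefficients (\ref{splice}) form a continuous path in $\HH$ from
$B^0 = \BB(\cdot;\lambda_2)$ to $B^1 = \BB(\cdot;\lambda_1)$, and by construction
\begin{equation}\label{key}
\ell_\alpha(s;B^s) = \ell_1(s;\lambda_1), \qquad
\ell_\beta(s;B^s) = \ell_2(s;\lambda_2).
\end{equation}
We show that each quantity in the theorem is the cardinality of
\[
S := \{j : \theta_j(B^0) < 0 \le \theta_j(B^1)\} = \{j : m(B^1) \le j < m(B^0)\}.
\]

\medskip\noindent
{\it The eigenvalues.} By {\bf (A)} and dominated convergence,
$\lambda \mapsto \BB(\cdot;\lambda)$ is differentiable in $\HH$, with derivative
$\BB_\lambda$.\footnote{The difference quotients are dominated by $b_1$ even if
the null set in the bound for $\BB_\lambda$ depends on $\lambda$. By Fubini's
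theorem, for a.e.\ $x$ that bound holds for a.e.\ $\lambda$, and an everywhere
differentiable function with integrable derivative is the integral of its
derivative \cite[Theorem 7.21]{R}.} The solutions of (\ref{system}) with
$\alpha y(0) = 0$ are the functions $\X_1(\cdot;\lambda)v$, $v \in \C^n$. Hence
{\bf (B1)} and Lemma \ref{monotone} show that $\theta_j(\BB(\cdot;\lambda))$
decreases strictly from $\theta_j(B^1)$ to $\theta_j(B^0)$ as $\lambda$ runs
through $[\lambda_1,\lambda_2]$. It has one zero in $[\lambda_1,\lambda_2)$ if
$j \in S$, and none otherwise. It also follows that $m(B^1) \le m(B^0)$.
Summing over $j$ and using (\ref{nullity}), we obtain
\begin{equation}\label{count}
\mathcal{N}([\lambda_1,\lambda_2)) = \#S = m(B^0) - m(B^1).
\end{equation}

\medskip\noindent
{\it The Maslov index.} Take $\gamma(s) = (s,B^s)$ in (\ref{maslov-formula}).
By (\ref{key}) and Lemma \ref{matching},
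\[
\mas(\ell_1(\cdot;\lambda_1), \ell_2(\cdot;\lambda_2); [0,1])
= m(0;B^0) - m(1;B^1) = m(B^0) - m(B^1).
\]
With (\ref{count}), this proves (\ref{claim1}).

\medskip\noindent
{\it The Wronskian.} The kernel of $\X_1^*J$ contains $\ell_1$ and has
dimension $n$, so it equals $\ell_1$. Thus $\X_2$ maps $\ker(\X_1^*J\X_2)$
bijectively onto $\ell_1 \cap \ell_2$. By (\ref{key}) and (\ref{nullity}), the
latter used at $x = s$ and at $x = 1$,
\begin{equation}\label{wronskian}
\dim\ker\big(\X_1(s;\lambda_1)^* J \X_2(s;\lambda_2)\big)
= \nu(B^s) = \#\{j : \theta_j(B^s) = 0\}.
\end{equation}
Now assume {\bf (B2)}. Then $B^s$ is non-increasing in $s$, so $\theta_j(B^s)$
is non-decreasing by (\ref{comparison}). If it had two zeros, it would vanish
between them, which (\ref{wronskian}) and {\bf (B2)} exclude. It therefore has
one zero in $(0,1]$ if $j \in S$, and none otherwise. The sum of
(\ref{wronskian}) over $s \in (0,1]$ is thus $\#S$, which proves
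(\ref{claim2}). \qed

\begin{remark}
Making either inequality in the definition of $S$ strict or non-strict gives
the other endpoint conventions for (\ref{claim2}): $\lambda_1$ is counted
exactly when $x = 1$ is, and $\lambda_2$ exactly when $x = 0$ is.
\end{remark}

\subsection{Proof of Theorem \ref{thm2}}

We use the doubled system of \cite{HJK, HS}, namely
$J_{4n}z' = \mathcal{B}(x;\lambda)z$, which satisfies {\bf (A)}. Its solutions
are the functions $z = \mathcal{M}\binom{c}{y}$, where $c \in \C^{2n}$ is
constant and $y$ solves (\ref{system}). Set
\[
\hat{\alpha} = \begin{pmatrix} -J & J \end{pmatrix}\mathcal{M}^*, \qquad
\hat{\beta} = \Theta\mathcal{M}^*.
\]
These matrices have rank $2n$, and the relation
$J_{4n}\mathcal{M} = \mathcal{M}\mathcal{J}_{4n}$ gives
\[
J_{4n}\hat{\alpha}^* = \X_3(0;\lambda), \quad
J_{4n}\hat{\beta}^* = \X_4(1;\lambda), \quad
\hat{\alpha}J_{4n}\hat{\alpha}^* = \hat{\beta}J_{4n}\hat{\beta}^* = 0.
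\]
So they define conditions of type {\bf (BC1)}, for which $\X_3,\X_4$ play the
roles of $\X_1,\X_2$. The conditions $\hat{\alpha}z(0) = 0$ and
$\hat{\beta}z(1) = 0$ say that $c = y(0)$ and that $y$ satisfies {\bf (BC2)}.
The two problems therefore have the same spectral count. Since
$\X_3^*\mathcal{B}_\lambda\X_3 = \Phi^*\BB_\lambda\Phi$, conditions
{\bf (B1)$'$} and {\bf (B2)$'$} are {\bf (B1)} and {\bf (B2)} for the doubled
system. Theorem \ref{thm1} now applies. \qed

\section{Applications}\label{applications}

In examples, the second half of {\bf (B2)} is verified through a criterion of
Atkinson type, which is Lemma 4.2 of \cite{HS} and rests there on Lemmas
3.4--3.7. We obtain it directly from (\ref{derivative}). We also record what
becomes of (\ref{claim2}) when that half of {\bf (B2)} is dropped. The resulting
count by changes of rank is of the kind familiar for proper focal points
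(compare \cite{E, ESS}).

\begin{proposition}\label{extra}
Assume {\bf (A)}, and suppose that
$D := \BB(\cdot;\lambda_2) - \BB(\cdot;\lambda_1) \ge 0$ a.e.

\smallskip\noindent
(i) If $\int_a^b (Dy,y)\,dx > 0$ whenever $0 \le a < b \le 1$ and $y$ is a
non-trivial solution of (\ref{system}) with $\lambda = \lambda_1$, then
{\bf (B2)} and {\bf (B2)$'$} hold.

\smallskip\noindent
(ii) If {\bf (B1)} holds and
$d(x) := \dim\ker(\X_1(x;\lambda_1)^*J\X_2(x;\lambda_2))$, then for {\bf (BC1)},
\[
\mathcal{N}([\lambda_1,\lambda_2)) = \sum_{x \in (0,1]} \big(d(x) - d(x^-)\big).
\]
\end{proposition}

\begin{proof}
By (\ref{comparison}), each set $Z_j := \{s : \theta_j(B^s) = 0\}$ is empty, a
point, or a closed interval. It is non-empty only if
$\theta_j(B^0) \le 0 \le \theta_j(B^1)$, which holds for finitely many $j$. By
(\ref{wronskian}), $d(s)$ is the number of $Z_j$ that contain $s$.

(i) If {\bf (B2)} fails, some $Z_j$ contains points $a < b$. Along the segment
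$B_t = B^b + t(B^a - B^b)$, $t \in [0,1]$, we have
$\dot{B}_t = \chi_{(a,b)}D \ge 0$. So $\theta_j(B_t)$ is monotone and vanishes at
both ends, and hence vanishes identically. At $t = 0$, (\ref{derivative})
provides a non-trivial solution of $Jy' = B^b y$ with $\alpha y(0) = 0$ and
$\int_a^b (Dy,y)\,dx = 0$. On $[0,b]$ this solution is $\X_1(\cdot;\lambda_1)v$
for some $v \ne 0$, contrary to the hypothesis. For {\bf (B2)$'$}, apply the
same argument to the doubled system and note that
$\X_3^*(\mathcal{B}(\cdot;\lambda_2) - \mathcal{B}(\cdot;\lambda_1))\X_3
= \Phi^*D\Phi$.

(ii) The jump $d(x) - d(x^-)$ is the number of $j$ for which $x$ is the least
point of $Z_j$. The set $Z_j$ has a least point lying in $(0,1]$ exactly when
$j \in S$. The claim follows from (\ref{count}).
\end{proof}

\end{document}
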